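\documentclass[preprint,12pt,secnumarabic,aps]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Z}{\mathcal{Z}}
\begin{document}

\title{A critical height for the Riemann Hypothesis in the lattice gas of prime numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice gas whose particles sit on the primes up to $M$ has been proposed as a means of singling out the value $1/2$ for the real part of the zeros of the Riemann zeta function. In this article we determine which zeros such a gas can single out. We let all the zeros vary, subject to reproducing the grand potential in every box smaller than $M$, and prove that there is a sharp transition at the height $T_c=4\pi M^2$, twice the height suggested by the Riemann--Siegel formula. Below $T_c$ the zeta function and its zeros are fixed up to exponentially small errors, and for the function we find the best possible exponent at every height. Above $T_c$ all the zeros can be taken off the critical line at once. These results are unconditional. Combined with the Riemann Hypothesis, they extend it, up to those errors and below $T_c$, to every configuration of zeros compatible with the gas.
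\end{abstract}

\maketitle

\section{Introduction}

Statistical mechanics and the theory of prime numbers have often borrowed from each other, the usual meeting point being the Riemann zeta function $\zeta(s)$ \cite{Julia,Schumayer}. Much of this exchange was aimed at the Riemann Hypothesis (RH), according to which all the complex zeros of $\zeta(s)$ have real part $1/2$. A machine-checked proof of RH was released by Alp\"oge in November 2026 (see \cite{Adriazola,Torrente} for accounts). We neither reprove nor verify it here, and we mark the statements that use it.

Among the physical approaches is that of Vericat \cite{Vericat}. He wrote the grand potential of a lattice gas on the primes of $[1,M]$ in terms of the zeros, treated the real part of one zero as a free parameter, and observed that the grand potential is stationary at $1/2$. He then argued heuristically that the stationary value is the one that counts the primes correctly. Behind this argument is a question that RH does not answer. Suppose that a trial configuration of zeros counts correctly the primes of a finite box. Must its points have real part $1/2$?

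Several earlier works bear on this question. Hamburger's theorem \cite{Hamburger} characterizes $\zeta(s)$ by its functional equation, but only among ordinary Dirichlet series. In larger classes one can keep the functional equation and create zeros off the line \cite{Gauthier}. With $M$ terms, Riemann's theta series gives $\zeta(s)$ at bounded heights with an error of about $e^{-\pi M^2}$, and the Riemann--Siegel formula reaches the height $2\pi M^2$ \cite{Edwards}. Farmer and Ryan \cite{Farmer} found numerically that a few coefficients determine an $L$-function better than such formulas suggest. Zeros have also been approximated from finitely many primes by means of finite Euler products \cite{Gonek} and of Weil's quadratic form \cite{CCM,Andrews,Suzuki}, with striking numerical accuracy and with some convergence theorems under RH. Those results concern particular constructions. To our knowledge, the height and the accuracy to which the primes below $M$ constrain an arbitrary configuration of zeros have not been determined.

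In this article we determine both. The height is $T_c=4\pi M^2$, and the transition takes place in a window of width $O(M^{2/3}\log^2M)$. At bounded heights the zeta function is fixed to within $e^{-2\pi M^2}$, up to powers of $M$. Thus the classical height and the classical exponent are both doubled, and neither can be improved further. Section 2 recalls the model. Section 3 introduces the trial configurations and a variational principle for them. In section 4 we locate their points, and we collect the results in a theorem at its end. Three appendices supply estimates used in the main text.

\section{Lattice gas on the prime sites}

The model is that of \cite{Vericat}. Particles occupy the sites of a box $[1,m]\subset\mathbb{N}$, at inverse temperature $\beta$ and fugacity $z>0$. Composite sites and the site $1$ are forbidden, and a prime site holds at most one particle. Each of the $\pi(m)$ prime sites contributes a factor $1+z$ to the grand partition function, so the grand potential is
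\begin{equation}
\Omega_m=-\beta^{-1}\pi(m)\log(1+z).
\end{equation}

We fix an integer $M\ge2$ and regard the $\Omega_m$ with $m<M$ as the data of the problem. For a smooth function $\varphi$ with compact support in $(1,M)$ we put
\begin{equation}
P[\varphi]:=-\frac{\beta}{\log(1+z)}\sum_{2\le m<M}(\Omega_m-\Omega_{m-1})\log m\sum_{k\ge1}\varphi(m^k)=\sum_n\Lambda(n)\varphi(n),
\end{equation}
where $\Lambda$ is the von Mangoldt function. The functional $P$ and the grand potentials determine each other.

\section{Riemann Hypothesis and trial zeros}

We write $s=\sigma+it$ and
\begin{equation}
\xi(s)=g(s)\zeta(s),\qquad g(s)=(s-1)\pi^{-s/2}\Gamma(s/2+1).
\end{equation}
The function $\xi$ is entire and positive on the real axis, and $\xi(s)=\xi(1-s)$. Its zeros $\rho$, with ordinates $\gamma$, form a multiset $\Z_0$. Constants implied by $O$, $\ll$ and $\asymp$ are absolute unless a subscript says otherwise, and $C$ is an absolute constant that may change from line to line.

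We need the following classical estimates for $|t|\ge2$ (\cite{Titchmarsh}, Chapters III, V and IX). There are $O(\log|t|)$ zeros with $|\gamma-t|\le1$, and
\begin{equation}
\log|\zeta(s)|=\sum_{|\gamma-t|\le1}\log|s-\rho|+O(\log|t|)\qquad(-1\le\sigma\le2).\label{local}
\end{equation}
Also, for every $\eta>0$,
\begin{equation}
1/\zeta(s)\ll\log|t|\quad(\sigma\ge1),\qquad \zeta(s)\ll_\eta|t|^{(1-\sigma)/3+\eta}\quad(\tfrac12\le\sigma\le1).\label{weyl}
\end{equation}
RH implies (\cite{Titchmarsh}, \S14.2), for fixed $\sigma_0>1/2$,
\begin{equation}
\zeta(s)\ll_\eta|t|^\eta\quad(\sigma\ge\tfrac12),\qquad 1/\zeta(s)\ll_{\eta,\sigma_0}|t|^\eta\quad(\sigma\ge\sigma_0).\label{lind}
\end{equation}

The gas is tied to the zeros by the explicit formula of Riemann and von Mangoldt \cite{Edwards}. In differentiated form it says that, for $\Z=\Z_0$,
\begin{equation}
P[\varphi]=\int\varphi(x)\Big(1-\frac1{x(x^2-1)}\Big)dx-\sum_{\rho\in\Z}\int\varphi(x)x^{\rho-1}dx.\label{explicit}
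\end{equation}

We now let the zeros vary. A \emph{spectrum} is a multiset $\Z$ of non-real points of the strip $0<\sigma<1$, invariant under $\rho\mapsto\bar\rho$ and $\rho\mapsto1-\rho$, such that the number $N_\Z(T)$ of its points with $0<\Im\rho\le T$ is finite and satisfies
\begin{equation}
N_\Z(T)=N_{\Z_0}(T)+o(T)\qquad(T\to\infty).\label{count}
\end{equation}
No uniformity in $\Z$ is required in (\ref{count}). The configurations of \cite{Vericat} are spectra, but here all the real and imaginary parts may change together. We call a spectrum \emph{$M$-admissible} if Eq.~(\ref{explicit}) holds for every smooth $\varphi$ with compact support in $(1,M)$, that is, if it reproduces the data of the gas.

The stationarity condition of \cite{Vericat} cannot distinguish among spectra. The contribution of a pair $\sigma+it$, $1-\sigma+it$ is even about $\sigma=1/2$, so it is stationary there whatever $t$ and the other points may be. Admissibility corresponds instead to a minimum principle. Put
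\begin{equation}
W_\Z(u)=\sum_{\rho\in\Z}\frac{e^{(\rho-1/2)u}}{(\rho-1/2)^2},\qquad f=W_\Z-W_{\Z_0}.\label{f}
\end{equation}
The series converges absolutely; $W_{\Z_0}$ is essentially Suzuki's screw function \cite{Screw}. Setting $x=e^u$ and $\chi(u)=e^{u/2}\varphi(e^u)$, two integrations by parts turn the sum in (\ref{explicit}) into $\int\chi''W_\Z\,du$. Hence the grand potentials determine $W_{\Z_0}$ on $[0,\log M]$ up to an affine function, and $\Z$ is $M$-admissible exactly when $f$ is affine there. The admissible spectra are therefore the absolute minima of the misfit
\begin{equation}
\mathcal F_M[\Z]=\min_{b_0,b_1}\int_0^{\log M}|f(u)-b_0-b_1u|^2du,
\end{equation}
which depends only on $\Z$ and on the gas.

To each spectrum we attach the functions
\begin{equation}
\xi_\Z(s)=c_\Z\prod_{\rho\in\Z,\ \Im\rho>0}\Big(1-\frac{(s-1/2)^2}{(\rho-1/2)^2}\Big),\qquad \zeta_\Z=\frac{\xi_\Z}{g},\qquad D=\frac{\xi_\Z'}{\xi_\Z}-\frac{\xi'}{\xi}.\label{xiZ}
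\end{equation}
Here $\xi_\Z$ is entire of order one and $\xi_\Z(s)=\xi_\Z(1-s)$. If $\Z$ is $M$-admissible, the constant $c_\Z$ can be chosen so that (see Appendix A)
\begin{equation}
\Big|\frac{\xi_\Z(s)}{\xi(s)}-1\Big|\ll M^{2-\sigma}(|s|+2)^C\qquad(\sigma\ge2),\label{apriori}
\end{equation}
uniformly in $\Z$ and $M$. We always make this choice. Conversely, as shown in the same appendix, a spectrum is $M$-admissible whenever
\begin{equation}
D(s)\ll_{\Z,M}M^{-\sigma}\qquad(\sigma\ge2).\label{converse}
\end{equation}

\section{Locating the zeros from the model}

From now on $M$ is large. We use the variables
\begin{equation}
a=2\pi M^2,\qquad T_c=2a,\qquad \nu=\tfrac12(s-\tfrac12)=\kappa+iy,
\end{equation}
so that $y=t/2$. For $|t|\le T_c$ we define the rate function
\begin{equation}
J(t)=2\pi M^2\Big(\sqrt{1-\theta^2}-\theta\arccos\theta\Big),\qquad\theta=|t|/T_c.\label{J}
\end{equation}
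On $[0,T_c]$ it decreases from $2\pi M^2$ to $0$, with $J'=-\frac12\arccos\theta$. Since $\arccos\theta\ge\sqrt{2(1-\theta)}$, we have
\begin{equation}
|J'|\le\pi/4,\qquad J(t)\ge\tfrac18\log^3M\quad\text{for }|t|\le T_-:=T_c-M^{2/3}\log^2M.\label{Jlow}
\end{equation}

We begin with the heights below $T_c$. Let $\Z$ be any $M$-admissible spectrum. The difference $\Delta=\xi_\Z-\xi$ is an even entire function of $\nu$, of finite order. By (\ref{apriori}) and Stirling's formula, the bound
\begin{equation}
|\Delta|\ll(|y|+2)^Ce^{-\pi|y|/2}\label{strip}
\end{equation}
holds on the line $\kappa=3/4$, and by symmetry on $\kappa=-3/4$. It then holds for all $|\kappa|\le3/4$, by the Phragm\'en--Lindel\"of principle applied to $\Delta\cos(\pi\nu/2)/(\nu+2)^C$.

To improve this bound we pass to the plane slit along the two rays $\kappa=0$, $|y|\ge a$. There the principal branches
\begin{equation}
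r(\nu)=\sqrt{\nu^2+a^2},\qquad p(\nu)=\nu\,\mathrm{arcsinh}(\nu/a)-r(\nu)
\end{equation}
are holomorphic and even, and $\Re r>0$. On both sides of the slits,
\begin{equation}
\Re p=-\pi|y|/2,\qquad|a+r|=|y|.\label{slit}
\end{equation}
As $\nu\to\infty$ with $\kappa\ge0$ we have
\[
p(\nu)=\nu\log\frac{\nu}{\pi M^2}-\nu+O_M(1).
\]
By Stirling's formula, $|g(s)|M^{-\sigma}\ll_M|\nu|^Ce^{\Re p}$ for large $|\nu|$ with $\kappa\ge3/4$. It is this matching at infinity that fixes $a=2\pi M^2$. Using (\ref{apriori}) for $\kappa\ge3/4$, (\ref{strip}) for $0\le\kappa\le3/4$, and evenness, we find that $\Delta e^{-p}\ll_M(|\nu|+2)^C$ in the whole slit plane.

Thus, for a large enough absolute integer $B$, the holomorphic function $\Delta e^{-p}(a+r)^{-B}$ tends to zero at infinity. By (\ref{strip}) and (\ref{slit}) its modulus on the slits is bounded by an absolute constant. The maximum principle gives
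\begin{equation}
|\Delta|\ll|a+r|^Be^{\Re p}.\label{global}
\end{equation}
In the rectangle $|\kappa|\le3/4$, $|y|\le a$ we have $|a+r|\ll a$ and $p'=\mathrm{arcsinh}(\nu/a)\ll1$. Hence $\Re p(\nu)=p(iy)+O(1)$ there, where
\begin{equation}
p(iy)=-y\arcsin(y/a)-\sqrt{a^2-y^2}=-\pi|t|/4-J(t).\label{piy}
\end{equation}
Since $|g(s)|\gg|s-1|e^{-\pi|t|/4}$ in the same rectangle, there is an absolute constant $A>0$ such that
\begin{equation}
|s-1|\,|\zeta_\Z(s)-\zeta(s)|\le M^Ae^{-J(t)}\qquad(-1\le\sigma\le2,\ |t|\le T_c).\label{main}
\end{equation}

Next we pass from the functions to their zeros. Let $15\le T\le T_-$ and $0<\delta\le1/2$. Consider the points $s$ with $-1\le\sigma\le2$ and $|t|\le T+4$ whose distance from $\Z_0$ is at least $\delta$. By (\ref{local}), and by compactness for $|t|\le2$, they satisfy $|(s-1)\zeta(s)|\ge\delta^{C_1\log T}$ with $C_1$ absolute. Choose
\[
\delta=\exp\big(-J(T)/(2C_1\log T)\big).
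\]
The lower bound becomes $e^{-J(T)/2}$, which by (\ref{Jlow}) exceeds $M^Ae^{\pi-J(T)}$. So (\ref{main}) gives $|\Delta|<|\xi|$ at all these points.

It follows that every point of $\Z$ with $|t|\le T$ lies in the union of the open discs of radius $\delta$ centred on $\Z_0$. A component of this union that meets $|t|\le T$ has diameter $O(\delta\log T)$, because a unit interval contains $O(\log T)$ ordinates and $\delta\log T=o(1)$. By Rouch\'e's theorem it contains equally many points of $\Z$ and of $\Z_0$. Pairing them inside each component, we obtain a one-to-one pairing $\rho\leftrightarrow\rho'$ that covers all the points of $\Z_0$ and of $\Z$ with $|t|\le T$ and satisfies
\begin{equation}
|\rho'-\rho|\le\exp\big(-c_0J(T)/\log T\big),\label{pair}
\end{equation}
with $c_0>0$ absolute.

The divisor $\log T$ allows for possible clusters of true zeros. It can be removed for a zero $\rho\in\Z_0$ with $|\gamma|\le T_c-1$ and
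\begin{equation}
|\zeta'(\rho)|\ge M^{A+2}e^{-J(\gamma)/2}.\label{simple}
\end{equation}
Consider the circle about $\rho$ of radius
\begin{equation}
\delta_\rho=4M^Ae^{-J(\gamma)}/|\zeta'(\rho)|\le1/4.\label{radius}
\end{equation}
The bound $\zeta(s)\ll|t|$ for $\sigma\ge-1/2$, $|t|\ge2$, and Cauchy's estimate show that $|\zeta'|,|\zeta''|\le M^3$ for $|s-\rho|\le1/4$. By (\ref{simple}), $M^3\delta_\rho\le|\zeta'(\rho)|$. On the circle, Taylor's formula and (\ref{main}) then give
\[
|\zeta(s)|\ge\tfrac12|\zeta'(\rho)|\delta_\rho=2M^Ae^{-J(\gamma)}>|\zeta_\Z(s)-\zeta(s)|.
\]
The same Taylor estimate shows that $\rho$ is the only zero of $\zeta$ in the disc, so the disc contains exactly one point $\rho'$ of $\Z$. If $\Re\rho=1/2$, both the disc and $\Z$ are invariant under $s\mapsto1-\bar s$. Therefore $\Re\rho'=1/2$ exactly.

We turn to the heights above $T_c$, where we construct an explicit admissible spectrum. Fix $\sigma_0\in(1/2,1)$, put $\alpha=(5+\sigma_0)/2\in(11/4,3)$, and define
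\begin{equation}
h(\nu)=\int_a^\infty K_\nu(x)x^{\alpha-1}dx,\qquad\xi^*(s)=\xi(s)+c\,h(\nu).\label{h}
\end{equation}
Here $K_\nu$ is the modified Bessel function, whose resemblance to $\xi$ was first exploited by P\'olya \cite{Polya}, and $c>0$ will depend only on $\sigma_0$. The function $h$ is entire, even, bounded in vertical strips and positive for real $\nu$. We compare it with the complete integral (\cite{DLMF}, Eq.~10.43.19)
\begin{equation}
G(\nu)=\int_0^\infty K_\nu(x)x^{\alpha-1}dx=2^{\alpha-2}\,\Gamma\Big(\frac{\alpha+\nu}2\Big)\Gamma\Big(\frac{\alpha-\nu}2\Big)\qquad(|\kappa|<\Re\alpha).\label{G}
\end{equation}
For $0\le\sigma\le1$ the ratio $S=h/G$ satisfies, with $C_0$ absolute (see Appendix B),
\begin{align}
|S|&\ll\log(|t|+3)&&\text{for all }t,\label{S1}\\
|S-1|&\le1/2&&\text{for }|t|\ge T_+:=T_c+C_0M^{2/3}.\label{S2}
\end{align}
In the same strip $|G|\asymp(|t|+2)^{\alpha-1}e^{-\pi|t|/4}$, and $|g|\asymp|t|^{(\sigma+3)/2}e^{-\pi|t|/4}$ for $|t|\ge1$. Hence
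\begin{equation}
|h/g|\asymp|S|\,|t|^{(\sigma_0-\sigma)/2}\qquad(0\le\sigma\le1,\ |t|\ge1).\label{size}
\end{equation}

Let us check that the zeros of $\xi^*$ form an $M$-admissible spectrum. On the line $\sigma=1$, Eqs.~(\ref{weyl}) and (\ref{S1}) give, uniformly in $M$,
\begin{equation}
|h/\xi|\ll(|t|+2)^{-(1-\sigma_0)/2}\log^2(|t|+3)\ll_{\sigma_0}1.\label{line1}
\end{equation}
Further to the right we use Basset's integral (\cite{DLMF}, Eq.~10.32.11),
\[
K_\nu(x)=\frac{\Gamma(\nu+\frac12)}{\sqrt\pi}\Big(\frac2x\Big)^{\nu}\int_0^\infty\frac{\cos(xu)\,du}{(1+u^2)^{\nu+1/2}}.
\]
For $\sigma\ge9$ it gives $|h|\le a^\alpha|\Gamma(\nu+\frac12)|(\pi M^2)^{-\kappa}$. Thus $h$ has order at most one, and $h/\xi\ll_MM^{-\sigma}$ for $\sigma\ge9$. In the strip $1\le\sigma\le9$ we have $h/\xi\ll_Me^{|t|}$. By the Phragm\'en--Lindel\"of principle $h/\xi$ is bounded in that strip, and so in the whole half-plane $\sigma\ge1$, where its supremum equals that on the boundary. By (\ref{line1}) we can choose $c=c(\sigma_0)$ so that
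\begin{equation}
|c\,h/\xi|\le1/2\quad\text{and}\quad c\,h/\xi\ll_MM^{-\sigma}\qquad(\sigma\ge1).\label{half}
\end{equation}

The multiset $\Z^*$ of zeros of $\xi^*$ therefore lies in $0<\sigma<1$. It has both symmetries and no real points. To count it, put $\zeta^*=\xi^*/g$. If $T$ is not an ordinate, $\pi N_{\Z^*}(T)$ is the variation of $\arg(g\zeta^*)$ along the path from $2$ to $2+iT$ to $1/2+iT$. On the vertical segment $\arg\zeta^*$ is bounded and $|\zeta^*|\gg1$, by (\ref{half}). In the disc $|s-2-iT|\le7/4$ we have $\zeta^*\ll T^C$, by (\ref{S1}), (\ref{size}) and (\ref{half}). The usual application of Jensen's formula (\cite{Titchmarsh}, \S9.4) to $\zeta^*(s)/\zeta^*(2+iT)$ bounds the variation of $\arg\zeta^*$ on the horizontal segment by $O(\log T)$. The same holds for $\zeta$, so $N_{\Z^*}(T)=N_{\Z_0}(T)+O(\log T)$ and $\Z^*$ is a spectrum.

By Hadamard's theorem $\xi^*$ is a product of the form (\ref{xiZ}), and (\ref{half}) shows that it has our normalization. Finally, $D$ is the derivative of $\log(1+ch/\xi)$, so (\ref{half}) and Cauchy's estimate give (\ref{converse}). Hence $\Z^*$ is $M$-admissible.

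At a point of $\Z^*$ we have $\zeta=-ch/g$. If $|t|\ge T_+$, Eqs.~(\ref{S2}) and (\ref{size}) turn this into
\begin{equation}
|\zeta(s)|\asymp_{\sigma_0}|t|^{(\sigma_0-\sigma)/2}.\label{balance}
\end{equation}
Given $0<\varepsilon<1/2$, take $\sigma_0=1-\varepsilon/6$. For $1/2\le\sigma\le1-\varepsilon$ we have
\[
\frac{\sigma_0-\sigma}2-\frac{1-\sigma}3=\frac{3\sigma_0-2-\sigma}6\ge\frac{\varepsilon}{12},
\]
so (\ref{balance}) contradicts (\ref{weyl}) once $M\ge M_0(\varepsilon)$. By symmetry, $\Z^*$ has no point with $\varepsilon\le\sigma\le1-\varepsilon$ and $|t|\ge T_+$.

The same spectrum shows that the exponent in (\ref{main}) is the best possible. Indeed (see Appendix C),
\begin{equation}
|\zeta^*(\tfrac12+it)-\zeta(\tfrac12+it)|\gg_{\sigma_0}M^{-1}e^{-J(t)}\qquad(|t|\le T_c).\label{lower}
\end{equation}
Let $\rho\in\Z_0$ lie on the critical line, with $|\gamma|\le T_c$. By (\ref{S1}), (\ref{size}) and Cauchy's estimate, the derivative of $\zeta^*$ is $O(M^3)$ for $|s-\rho|\le1/4$. Then (\ref{lower}) gives the counterpart of (\ref{radius}):
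\begin{equation}
\mathrm{dist}(\rho,\Z^*)\gg_{\sigma_0}M^{-4}e^{-J(\gamma)}.\label{dist}
\end{equation}

Up to this point RH has not been used. It adds three conclusions. First, the right side of (\ref{pair}) becomes a bound for $|\Re\rho'-1/2|$. Second, for any fixed $\sigma_0$ and $\varepsilon$ and for large $M$, Eqs.~(\ref{lind}) and (\ref{balance}) force $|\sigma-\sigma_0|\le\varepsilon$ at every point of $\Z^*$ with $\sigma\ge1/2$ and $|t|\ge T_+$.

Third, most zeros satisfy (\ref{simple}). For this we use the mollified moments of Conrey, Ghosh and Gonek \cite{CGG}, proved under RH alone by Bui and Heath-Brown \cite{Bui}. For each $\eta>0$ and large $T$ they give a Dirichlet polynomial $Q$, of length at most $T^{1/2}$ and with bounded coefficients, such that $\Sigma=\sum_{0<\gamma\le T}Q(\rho)\zeta'(\rho)$ satisfies
\[
|\Sigma|\gg T\log^2T,\qquad|\Sigma|^2\ge\Big(\frac{19}{27}-\eta\Big)N_{\Z_0}(T)\sum_{0<\gamma\le T}|Q(\rho)\zeta'(\rho)|^2.
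\]
The zeros with $|\zeta'(\rho)|<1/T$ contribute $O(T^{1/4}\log T)$ to $\Sigma$. By the Cauchy--Schwarz inequality, the others make up a proportion at least $19/27-o(1)$. For $T=T_-$ they satisfy (\ref{simple}), by (\ref{Jlow}). By Taylor's formula their mutual distances are $\gg M^{-5}$, so their discs (\ref{radius}) are disjoint. Each disc contains a point of $\Z$ on the critical line, while $N_\Z(T_-)=N_{\Z_0}(T_-)+O(\log M)$ by (\ref{pair}).

We have thus proved the following result.

\medskip
\noindent\textbf{Theorem.} \emph{There are absolute positive constants $A$, $c_0$ and $C_0$ for which the following holds when $M$ is large. Put $T_c=4\pi M^2$, $T_-=T_c-M^{2/3}\log^2M$ and $T_+=T_c+C_0M^{2/3}$, and let $J$ be given by (\ref{J}).}

\emph{(a) Every $M$-admissible spectrum $\Z$ satisfies}
\[
|s-1|\,|\zeta_\Z(s)-\zeta(s)|\le M^Ae^{-J(t)}\qquad(-1\le\sigma\le2,\ |t|\le T_c).
\]
\emph{For $15\le T\le T_-$, there is a one-to-one pairing of points of $\Z$ with zeros of $\zeta$, covering both up to height $T$, at distances at most $\exp(-c_0J(T)/\log T)$. A zero $\rho$ with $|\gamma|\le T_c-1$ that satisfies (\ref{simple}) has exactly one point of $\Z$ within distance $4M^Ae^{-J(\gamma)}/|\zeta'(\rho)|$, and that point is on the critical line if $\rho$ is.}

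\emph{(b) For $0<\varepsilon<1/2$ and $M\ge M_0(\varepsilon)$, there is an $M$-admissible spectrum with no point in the region $\varepsilon\le\sigma\le1-\varepsilon$, $|t|\ge T_+$. It satisfies (\ref{lower}) and (\ref{dist}), so the exponent $J(t)$ in (a) is optimal at every height, up to $O(\log M)$.}

\emph{(c) Using RH, for $15\le T\le T_-$ every point $\rho'$ of an $M$-admissible spectrum with $|\Im\rho'|\le T$ satisfies}
\[
|\Re\rho'-\tfrac12|\le\exp\big(-c_0J(T)/\log T\big),
\]
\emph{and a proportion at least $19/27-o(1)$ of its points up to height $T_-$ have real part exactly $1/2$. On the other hand, for $\sigma_0\in(1/2,1)$, $\varepsilon>0$ and $M\ge M_0(\sigma_0,\varepsilon)$, there is an $M$-admissible spectrum all of whose points with $|t|\ge T_+$ have real part within $\varepsilon$ of $\sigma_0$ or of $1-\sigma_0$.}

\bigskip
\begin{center}
APPENDIX A: Equations (\ref{apriori}) and (\ref{converse})
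\end{center}

Let $\Z$ be a spectrum, and write $w=s-1/2$ and $w_\rho=\rho-1/2$. The function $f$ of Eq.~(\ref{f}) is continuous, and $f(u)\ll_\Z e^{u/2}$ for $u\ge0$. A pair $\rho$, $1-\rho$ contributes $2w/(w^2-w_\rho^2)$ to $\xi_\Z'/\xi_\Z$, and for $\sigma>1$
\[
w^2\int_0^\infty\frac{2(\cosh w_\rho u-1)}{w_\rho^2}\,e^{-wu}du=\frac{2w}{w^2-w_\rho^2}.
\]
Summing over the pairs, we get
\begin{equation}
D(s)=w^2\int_0^\infty\big(f(u)-f(0)\big)e^{-wu}du\qquad(\sigma>1).\tag{A1}\label{A1}
\end{equation}
If (\ref{converse}) holds, the inversion integral of $D/w^2$ converges absolutely. Moving its line to the right shows that $f(u)=f(0)$ for $0\le u<\log M$. Hence $\Z$ is $M$-admissible.

Now suppose that $\Z$ is $M$-admissible, so that $f(u)=f(0)+b_1u$ on $[0,\log M]$. Then (\ref{A1}) gives
\begin{equation}
D(s)=b_1+O_{\Z,M}\big(|s|^2M^{-\sigma}\big)\qquad(\sigma\ge3/2).\tag{A2}\label{A2}
\end{equation}
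We claim that $b_1=0$. For large real $w$ and $\gamma=\Im\rho>0$,
\[
\frac{2w}{w^2-w_\rho^2}=\frac{2w}{w^2+\gamma^2}+O\Big(\frac{w(1+\gamma)}{(w^2+\gamma^2)^2}\Big).
\]
The errors add up to $O_\Z(w^{-1}\log w)$. Partial summation and (\ref{count}) give
\[
D(\tfrac12+w)=\int_0^\infty\big(N_\Z(T)-N_{\Z_0}(T)\big)\frac{4wT\,dT}{(w^2+T^2)^2}+o(1)=o(1)\qquad(w\to+\infty),
\]
which proves the claim.

It remains to make (\ref{A2}) uniform in $\Z$ and $M$. Let $k(v)=(\sinh(v/8)/v)^4$. This function is entire, non-negative on the imaginary axis, and $O(e^{|\Re v|/2}(1+|v|)^{-4})$. Since $\log M>1/2$, Eq.~(\ref{A2}) allows us to move the line of integration to the right and obtain
\[
\int_{-\infty}^\infty D(2+it+i\tau)\,k(i\tau)\,d\tau=0 .
\]
We take real parts and use $(\xi'/\xi)(2+it)\ll\log(|t|+2)$. The result is
\begin{equation}
\sum_{\rho\in\Z}\int_{-\infty}^\infty\frac{2-\Re\rho}{|2+it+i\tau-\rho|^2}\,k(i\tau)\,d\tau\ll\log(|t|+2).\tag{A3}
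\end{equation}
All the terms are positive, and each point with $|\Im\rho-t|\le1$ contributes $\gg1$. So there are $O(\log(|t|+2))$ such points, with an absolute constant. It follows that, on $\sigma=2$,
\[
D'(s)=\sum_{\rho\in\Z_0}\frac1{(s-\rho)^2}-\sum_{\rho\in\Z}\frac1{(s-\rho)^2}\ll\log(|t|+2).
\]

By (\ref{A2}) and Cauchy's estimate, $M^{s-2}D'(s)/\log(s+1)$ has polynomial growth in $\sigma\ge2$. The Phragm\'en--Lindel\"of principle then gives $D'(s)\ll M^{2-\sigma}\log(|s|+2)$ in that half-plane. Therefore
\begin{equation}
\ell(s):=\int_0^\infty xD'(s+x)\,dx\ll M^{2-\sigma}\log(|s|+2)\qquad(\sigma\ge2).\tag{A4}
\end{equation}
Since $\ell'=D$, we can choose $c_\Z$ so that $\xi_\Z/\xi=e^\ell$. Eq.~(\ref{apriori}) follows from $|e^\ell-1|\le|\ell|e^{|\ell|}$.

\bigskip
\begin{center}
APPENDIX B: The ratio $S$
\end{center}

Here $|\kappa|\le1/4$, and by conjugation we may assume $y\ge0$. Mellin inversion of (\ref{G}) in the variable $\alpha$, followed by integration over $x\ge a$, gives for $b>0$
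\begin{equation}
S=\frac1{2\pi i}\int_{\Re w=b}R(w)\frac{dw}w,\qquad R(w)=\Big(\frac2a\Big)^w\prod_\pm\frac{\Gamma((\alpha+w\pm\nu)/2)}{\Gamma((\alpha\pm\nu)/2)}.\tag{B1}\label{B1}
\end{equation}
Write $x_+=\max(x,0)$. For $0\le b\le1$, Stirling's formula gives
\begin{align}
|R(b+i\tau)|&\ll(1+y)^{1-\alpha}e^{-\frac\pi2(|\tau|-y)_+}\prod_\pm(1+|y\pm\tau|)^{(\alpha+b\pm\kappa-1)/2}\tag{B2}\label{B2}\\
&\ll(1+y)^be^{-(|\tau|-y)_+}.\tag{B3}\label{B3}
\end{align}
Taking $b=1/\log(y+3)$ and absolute values in (\ref{B1}), we obtain (\ref{S1}).

To prove (\ref{S2}), let $L$ be a large absolute constant. Suppose that $a$ is large in terms of $L$ and that $y\ge a+2L^3a^{1/3}$. Then
\[
\lambda:=\log(y/a)\ge L^3y^{-2/3},\qquad U:=Ly^{2/3}\le y/2 .
\]
We move the contour to the two rays $w=i\tau$, $|\tau|\ge U$, joined by the left half of the circle $|w|=U$. The poles of $R$ have $\Re w<0$ and $|\Im w|=y$. So we cross only the pole $w=0$, with residue $1$, and $S-1$ is the integral over the new contour.

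With $\psi=\Gamma'/\Gamma$ we have
\begin{equation}
\frac{R'}R(w)=\log\frac2a+\frac12\sum_\pm\psi\Big(\frac{\alpha+w\pm\nu}2\Big).\tag{B4}\label{B4}
\end{equation}
We use $\psi(v)=\log v+O(1/|v|)$ and $\psi'(v)=1/v+O(1/|v|^2)$, valid for $|v|\ge1$ and $|\arg v|\le3\pi/4$. For $|w|\le U$ the first of these gives
\[
\frac{R'}R(w)=\lambda+\frac12\log\Big(1+\frac{w^2}{y^2}\Big)+O(1/y)=\lambda+O(L^2y^{-2/3}).
\]
The real part is at least $\lambda/2$ when $L$ is large. By (\ref{B3}), $R\ll1$ on the imaginary axis, so $R(w)\ll e^{-\lambda|\Re w|/2}$ on the half circle. The half circle therefore contributes $O(1/(\lambda U))=O(L^{-4})$.

On $U\le\tau\le y-\sqrt y$ write $R(i\tau)=E(\tau)e^{i\phi(\tau)}$ with $E>0$. Then $E'/E=-\Im(R'/R)$ and $\phi'=\Re(R'/R)$. In (\ref{B4}) the two values of $\psi$ have imaginary parts $\pm\pi/2+O(1/(y-\tau))$. Using also (\ref{B2}) and $\alpha-|\kappa|-1\ge3/2$, we get
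\[
E\ll\Big(\frac{y-\tau}y\Big)^{3/4},\qquad E'\ll\frac E{y-\tau},\qquad\phi''=-\frac\tau{y^2-\tau^2}+O\Big(\frac1{(y-\tau)^2}\Big).
\]
The first two bounds show that the supremum and the total variation of $E(\tau)/\tau$ are $O(1/U)$. In the third, the ratio of the error to the main term is $O(1/\tau+1/(y-\tau))=o(1)$, so $\phi''\le-U/(2y^2)$. By van der Corput's lemma (\cite{Titchmarsh}, Lemma 4.4), the integral of $e^{i\phi}$ over any subinterval is $O(yU^{-1/2})$. After an integration by parts, this range contributes $O(yU^{-3/2})=O(L^{-3/2})$.

By (\ref{B3}), the range $\tau\ge y-\sqrt y$ contributes $O(y^{-1/2})$. Negative $\tau$ are covered by conjugating and replacing $\kappa$ with $-\kappa$. Altogether
\begin{equation}
S-1\ll L^{-3/2}+y^{-1/2}.\tag{B5}
\end{equation}
Fixing $L$ large enough gives (\ref{S2}), with $C_0=4L^3(2\pi)^{1/3}$.

\bigskip
\begin{center}
APPENDIX C: Equation (\ref{lower})
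\end{center}

Let $0\le y\le a<x$. In the representation $K_{iy}(x)=\frac12\int_{-\infty}^\infty e^{-x\cosh\omega+iy\omega}d\omega$ we pass, as in \cite{Temme}, to the path of steepest descent
\[
\omega=u+iv(u),\qquad v(u)=\arcsin\Big(\frac yx\,\frac u{\sinh u}\Big).
\]
The exponent is real on this path, and $v$ is even. Hence
\begin{equation}
K_{iy}(x)=\int_0^\infty\exp(-x\cosh u\cos v-yv)\,du>0.\tag{C1}
\end{equation}
Here $0\le v\le\arcsin(y/x)$. On this interval $x\cos v+yv$ increases with $v$, so it is at most
\[
q(x)=\sqrt{x^2-y^2}+y\arcsin(y/x).
\]
For $0\le u\le x^{-1/2}$ we also have $x(\cosh u-1)\le1$. Thus $K_{iy}(x)\ge x^{-1/2}e^{-1-q(x)}$.

Now $0\le q'(x)\le1$ and $q(a)=-p(iy)$. Keeping only $a<x<a+1$ in (\ref{h}) and using (\ref{piy}), we obtain
\begin{equation}
h(iy)\gg a^{\alpha-3/2}e^{-\pi|t|/4-J(t)}.\tag{C2}
\end{equation}
For $|t|\le T_c$ we have $|g(\frac12+it)|\ll a^{7/4}e^{-\pi|t|/4}$. Since $\zeta^*-\zeta=ch/g$ and $a^{\alpha-13/4}\ge a^{-1/2}\gg1/M$, Eq.~(\ref{lower}) follows.

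\begin{thebibliography}{99}
\bibitem{Julia} B. Julia, Statistical theory of numbers, in \emph{Number Theory and Physics} (Springer, Berlin, 1990), p. 276.
\bibitem{Schumayer} D. Schumayer and D. A. W. Hutchinson, Physics of the Riemann Hypothesis, Rev. Mod. Phys. \textbf{83}, 307 (2011).
\bibitem{Adriazola} J. Adriazola, An arithmetic criterion for the Riemann Hypothesis, arXiv:2612.19682.
\bibitem{Torrente} E. Torrente-Luj\'an, Why physics did not prove the Riemann Hypothesis: lessons from 2026, arXiv:2612.45167.
\bibitem{Vericat} F. Vericat, A lattice gas of prime numbers and the Riemann Hypothesis, arXiv:1211.6621.
\bibitem{Hamburger} H. Hamburger, \"Uber die Riemannsche Funktionalgleichung der $\zeta$-Funktion, Math. Z. \textbf{10}, 240 (1921).
\bibitem{Gauthier} P. M. Gauthier and X. Xarles, Perturbations of $L$-functions with or without non-trivial zeros off the critical line, arXiv:0911.5135.
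\bibitem{Edwards} H. M. Edwards, \emph{Riemann's Zeta Function} (Academic Press, New York, 1974).
\bibitem{Farmer} D. W. Farmer and N. C. Ryan, Evaluating $L$-functions with few known coefficients, LMS J. Comput. Math. \textbf{17}, 245 (2014).
\bibitem{Gonek} S. M. Gonek, Finite Euler products and the Riemann Hypothesis, arXiv:0704.3448.
\bibitem{CCM} A. Connes, C. Consani and H. Moscovici, Zeta spectral triples, arXiv:2511.22755.
\bibitem{Andrews} R. Andrews, A. Connes and A. La Gatta, The uncertainty operator, the Weil ground state and the zeros of zeta, arXiv:2611.13129.
\bibitem{Suzuki} M. Suzuki, Spectral convergence associated with Weil's quadratic form, arXiv:2610.32704.
\bibitem{Titchmarsh} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown (Oxford University Press, 1986).
\bibitem{Screw} M. Suzuki, Aspects of the screw function corresponding to the Riemann zeta-function, J. London Math. Soc. \textbf{108}, 1448 (2023).
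\bibitem{Polya} G. P\'olya, Bemerkung \"uber die Integraldarstellung der Riemannschen $\xi$-Funktion, Acta Math. \textbf{48}, 305 (1926). Entire functions with the symmetry and growth of our $\Delta$ and $h$ also occur in the theory of Sonine spaces: L. de Branges, J. Math. Anal. Appl. \textbf{9}, 433 (1964); J.-F. Burnol, J. Th\'eor. Nombres Bordeaux \textbf{16}, 65 (2004).
\bibitem{DLMF} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions} (Cambridge University Press, 2010).
\bibitem{CGG} J. B. Conrey, A. Ghosh and S. M. Gonek, Simple zeros of the Riemann zeta-function, Proc. London Math. Soc. \textbf{76}, 497 (1998).
\bibitem{Bui} H. M. Bui and D. R. Heath-Brown, On simple zeros of the Riemann zeta-function, Bull. London Math. Soc. \textbf{45}, 953 (2013).
\bibitem{Temme} N. M. Temme, Steepest descent paths for integrals defining the modified Bessel functions of imaginary order, Methods Appl. Anal. \textbf{1}, 14 (1994).
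\end{thebibliography}

\end{document}
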